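# Exact periods for nonattacking partial queens: Kotěšovec's conjecture holds up to eight queens and fails for nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of placements of $q$ nonattacking partial queens on an $n\times n$ board is a quasipolynomial in $n$. Chaiken, Hanusa and Zaslavsky determined the periods of its six leading coefficients. For every $q$, we determine the least common period of the leading coefficients, up to the first 17 for the queen, 15 for the semiqueen and 11 for the trident. This proves Kotěšovec's Fibonacci conjecture on the period for up to eight queens. For every $q\ge9$ the next queen coefficient has period divisible by 37, so the conjecture is false for nine queens. No proof uses a computer.

## 1. Known and new results

A *partial queen* $Q^{hk}$ has $h$ of the two rook directions and $k$ of the two bishop directions. Examples are the queen $Q^{22}$, semiqueen $Q^{21}$, trident $Q^{12}$ and bishop $Q^{02}$. By [I], the number of nonattacking placements of $q$ unlabelled pieces is
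$$u(q;n)=\sum_{i=0}^{2q}\gamma_i\,n^{2q-i},$$
where each $\gamma_i$ depends on $q$ and is periodic in $n$. Let $P_i(q)$ be the least common period of $\gamma_0,\dots,\gamma_i$. Thus $P_{2q}(q)$ is the period of $u(q;n)$.

**Previous results.** The strongest results I know are due to Chaiken, Hanusa and Zaslavsky.

- The main theorem of [III] computes $\gamma_1,\gamma_2,\gamma_3$, shows that $\gamma_4$ is constant, and finds the periodic part of $\gamma_5$. This determines $P_i(q)$ for $i\le5$.
- The period for $q\ge3$ bishops is 2 [VI]. The four partial queens not named above have polynomial counting functions [IV].
- For the queen, semiqueen and trident, the *denominator* of the associated inside-out polytope grows at least exponentially with $q$ [IV]. This gives no lower bound on the period, which is only known to divide the denominator. Equality is Conjecture 8.6 of [II].

Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers. Kotěšovec [K, p. 31] conjectured that the period for $q$ queens is $\operatorname{lcm}(1,\dots,F_q)$. This matches the periods $1,1,2,6,60,840,360360$ observed for $q\le7$. The paper [V] states the conjecture as open and lists the values for $4\le q\le7$ as empirical.

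**Theorem A.** For every $q\ge1$ and every $i\le2q$ covered by the table, $P_i(q)$ has the value shown.

| $i$ | 0–4 | 5 | 6 | 7, 8 | 9, 10 | 11, 12 | 13, 14 | 15, 16 |
|---|---|---|---|---|---|---|---|---|
| queen | 1 | 2 | 2 | 6 | 60 | 840 | 360360 | 232792560 |
| semiqueen | 1 | 1 | 1 | 2 | 2 | 6 | 12 | |
| trident | 1 | 2 | 2 | 6 | 12 | | | |
| bishop | 1 | 1 | 2 | 2 | 2 | 2 | 2 | 2 |

The queen row equals $\operatorname{lcm}(1,\dots,F_{\lceil i/2\rceil})$. Moreover, for every partial queen and all $1\le i\le 2q$, each prime power dividing $P_i(q)$ is at most $\binom{m}{\lfloor m/2\rfloor}$, where $m=\lfloor(i-1)/2\rfloor$.

**Theorem B.** For $q\ge9$ queens, the period of $\gamma_{17}$ is divisible by 37.

Since $F_9=34$, **Kotěšovec's conjecture is true for $q\le8$ and false for $q=9$.**

Theorem A also proves the period 12 conjectured in [V] for seven semiqueens and for five tridents. Its proof shows that the period equals the denominator for up to eight queens, seven semiqueens and five tridents.

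**Theorem C.** Let $q\ge3$. If $k<2$, then $\gamma_5$ and $\gamma_6$ are constant. If $k=2$, their periodic parts are respectively
$$\frac{(-1)^n h}{8(q-3)!}\qquad\text{and}\qquad-\frac{(-1)^n}{8(q-3)!}\left(1+\frac{h(3h+4)(q-3)(q+2)}{6}\right).$$

The formula for $\gamma_6$ is new. The one for $\gamma_5$ is that of [III, Theorem 3.1], with its sign corrected to agree with the three-piece formula there. We do not determine the nonperiodic parts, or the exact period for nine or more queens.

The proofs have two sides. Spanning-tree counts limit the roots of unity that can occur in $\gamma_i$. We then show that, where each relevant root first occurs, all contributions to the real part of its coefficient have the same sign.

## 2. A criterion that excludes cancellation

Piece $j$ has position $z_j=(x_j,y_j)$. Put $\sigma=y+x$ and $\rho=y-x$. A *move form of type* $\ell\in\{x,y,\sigma,\rho\}$ is a linear form $\ell_a-\ell_b$ with $a\neq b$. Types $x,y$ are *axial* and types $\sigma,\rho$ are *diagonal*. The semiqueen uses types $x,y,\sigma$, and the trident uses $y,\sigma,\rho$.

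A *flat* $U\subseteq\mathbb R^{2q}$ is the common zero set of some move forms of the piece. It contains every translation vector $(z,\dots,z)$. Let $K_U=U\cap[0,1]^{2q}$, a polytope of dimension $\dim U$. Let $\alpha_U(n)$ count the lattice points of $(n-1)K_U$. Möbius inversion [BZ, I] gives
$$q!\,u(q;n)=\sum_U\mu(U)\,\alpha_U(n),\qquad(-1)^{\operatorname{codim}U}\mu(U)>0.\tag{1}$$

Expand over roots of unity $\zeta$:
$$\gamma_i=\sum_\zeta\gamma_i[\zeta]\,\zeta^n,\qquad\alpha_U(n)=\sum_{j,\zeta}a_j(U,\zeta)\,n^j\zeta^n.$$
The period of $\gamma_i$ is the least common multiple of the orders of those $\zeta$ with $\gamma_i[\zeta]\ne0$.

For a face $\Phi$ of $K_U$, define:

- its *depth*, $2q-\dim\Phi$;
- its *codimension*, $\dim U-\dim\Phi$;
- its *index* $\operatorname{ind}\Phi$, the least integer $t\ge1$ such that the affine span of $t\Phi$ contains a lattice point.

A *ridge* is a face of codimension 2. The index of a vertex is its denominator. The index of a face divides that of each subface. All volumes are normalized to the lattice.

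We use two published results.

**Parity theorem** [II, Theorem 4.1]. We have $\alpha_U(-n)=(-1)^{\dim U}\alpha_U(n)$. Since $\alpha_U$ is real,
$$a_j(U,\zeta)\text{ is purely imaginary when }\dim U-j\text{ is odd.}\tag{2}$$

**Local Euler–Maclaurin formula** [BV]. Write $K/\Phi$ for the transverse cone of a polyhedron $K$ along a face $\Phi$. To each pointed rational affine cone $\mathfrak a$ one can assign a function $\nu(\mathfrak a)(\xi)$, analytic at $0$ and invariant under lattice translations of $\mathfrak a$, such that
$$\sum_{p\in\mathfrak a\text{ integral}}e^{\langle\xi,p\rangle}=\sum_{\mathfrak f\text{ face of }\mathfrak a}\nu(\mathfrak a/\mathfrak f)(\xi)\int_{\mathfrak f}e^{\langle\xi,p\rangle}\,dp.\tag{3}$$
A rational polytope $K$ then contains exactly $\sum_\Phi\nu(K/\Phi)(0)\operatorname{vol}\Phi$ lattice points.

For the dilate $tK$, the weight $\nu(tK/t\Phi)(0)$ depends only on $t$ modulo $\operatorname{ind}\Phi$. Passing to subfaces gives a form of McMullen's theorem [M]:
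$$a_j(U,\zeta)=0\text{ unless some }j\text{-dimensional face of }K_U\text{ has index divisible by }\operatorname{ord}\zeta.\tag{4}$$

**Lemma 1.** Let $D=\dim U$, and let $\zeta$ have order $d>1$. Then $a_D(U,\zeta)=a_{D-1}(U,\zeta)=0$, and
$$a_{D-2}(U,\zeta)=-\frac1{|1-\zeta|^2}\sum_{\substack{\Phi\text{ ridge of }K_U\\ d\,\mid\,\operatorname{ind}\Phi}}\frac{\operatorname{vol}\Phi}{\operatorname{ind}\Phi}.$$

*Proof.* A facet is cut out by one *boundary equation*, which sets a coordinate equal to 0 or 1. A ridge is cut out by the equations of its two facets. If these equations allow all pieces to stand at one corner of the board, the index is 1. This covers $K_U$, all facets, and all ridges except those given by $x_a=0,\ x_b=1$ or by the analogous equations in $y$.

Consider such a ridge. Let $g\mathbb Z$, with $g\geq1$, be the set of values of $x_b-x_a$ on $U\cap\mathbb Z^{2q}$. Since $U$ contains the translations, the index is $g$. In the coordinates $s_1=x_a$ and $s_2=t-x_b$, the lattice points of the transverse cone of $tK_U$ are the integer pairs $s_1,s_2\ge0$ with $s_1+s_2\equiv t\pmod g$. Their generating function is
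$$\frac1g\sum_{\eta^g=1}\frac{\eta^t}{(1-\eta^{-1}e^{\xi_1})(1-\eta^{-1}e^{\xi_2})}.$$

Center (3) at the vertex of this cone. The terms with $\dim\mathfrak f>0$ are independent of $t$, because facets have index 1. The weight of the ridge is therefore a constant plus
$$\frac1g\sum_{\eta^g=1,\ \eta\ne1}\frac{\eta^t}{(1-\eta^{-1})^2}.$$
Now put $t=n-1$ and use $\zeta^{-1}(1-\zeta^{-1})^{-2}=-|1-\zeta|^{-2}$. ∎

From now on, "face" means a face of any of the polytopes $K_U$.

**Proposition 2.** Let $\zeta$ have order $d>1$. Suppose that no face of depth $i$ and codimension at least 4 has index divisible by $d$. Then
$$q!\operatorname{Re}\gamma_i[\zeta]=\frac{(-1)^{i+1}}{|1-\zeta|^2}\sum_{U,\Phi}|\mu(U)|\,\frac{\operatorname{vol}\Phi}{\operatorname{ind}\Phi},\tag{5}$$
where $\Phi$ runs over the ridges of $K_U$ of depth $i$ and index divisible by $d$. If there is such a ridge, then $d$ divides the period of $\gamma_i$.

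*Proof.* Sort the terms of (1) by $f=\dim U-(2q-i)$. Those with $f\le1$ contribute zero by Lemma 1. Those with $f\ge4$ contribute zero by (4). Those with $f=3$ are purely imaginary by (2). For $f=2$, apply Lemma 1 and note that $\operatorname{codim}U=i-2$. ∎

Call an integral configuration $v$ of $\kappa$ pieces *rigid* if its coordinate differences have greatest common divisor 1 and the move equations it satisfies determine it up to translation and scaling.

**Lemma 3.** Suppose a rigid configuration of $\kappa$ pieces has a $W\times H$ bounding box with $W>H$. Then, for every $q\ge\kappa$, there is a ridge of depth $2\kappa-1$ and index $W$.

*Proof.* Its move equations define a flat of codimension $2\kappa-3$. Put a leftmost piece on $x=0$ and a rightmost piece on $x=1$. The resulting face consists of translates of $v/W$, sliding vertically through an interval of length $1-H/W>0$, with the other pieces free. This is a ridge. A translate of $tv/W$ is integral exactly when $W\mid t$. ∎

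## 3. Indices and spanning trees

A *stress* on linearly independent integral forms $r_1,\dots,r_m$ is a vector $\omega\in(\mathbb Q/\mathbb Z)^m$ with $\sum\omega_jr_j=0$. Its order divides every $m\times m$ minor of the forms.

**Elimination.** Suppose some of the forms are differences of two variables. We may identify the two variables in each such form and then discard these forms. The remaining forms are independent, and a stress restricts to a stress *of the same order*. Indeed, independent differences form a forest, and a forest has no nonzero stress.

A *system* is a linearly independent set of queen move forms. It *carries* $d$ if it has a stress whose restriction to the axial forms has order divisible by $d$.

The affine span of a face $\Phi$ of depth $i$ and codimension $f$ is defined by $i-f$ move equations and $f$ boundary equations, with independent linear parts. Suppose the boundary equations fix the $x$-coordinates $x_{j_1},\dots,x_{j_a}$. Replace those equations by the forms $x_{j_2}-x_{j_1},\dots,x_{j_a}-x_{j_1}$, and do the same for $y$. The result is the *folded system* $S$. If $f\ge1$, then
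$$|S|=\begin{cases}i-1&\text{if only }x\text{'s or only }y\text{'s are fixed},\\ i-2&\text{otherwise.}\end{cases}\tag{6}$$

**Lemma 4.** The folded system has a stress whose restriction to the new forms has order divisible by $\operatorname{ind}\Phi$. In particular, it carries $\operatorname{ind}\Phi$.

*Proof.* Write the $i$ equations as $Az=b$. The index is the order of $b$ in the finite group $\mathbb Z^i/A\mathbb Z^{2q}$. By duality, there is $\omega\in(\mathbb Q/\mathbb Z)^i$ such that $\omega A=0$ and $\omega\cdot b$ has that order.

Evaluate $\omega A$ on the unit horizontal translation. This shows that the weights of $x_{j_1},\dots,x_{j_a}$ sum to zero, so
$$\sum_s\omega_sx_{j_s}=\sum_{s\ge2}\omega_s(x_{j_s}-x_{j_1}).$$
The same holds for $y$. We obtain a stress on $S$, and $\omega\cdot b$ is an integer combination of its values on the new forms. ∎

Call independent forms *paired* if the variables split into two sets and each form is a difference from the first set plus a difference from the second. Either difference may be zero.

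**Lemma 5.** Suppose $m$ paired forms have a stress whose order is divisible by a prime power $d$. Then
$$d\le\binom m{\lfloor m/2\rfloor},\qquad\text{and}\qquad d\le F_{m+1}\ \text{ if }m\le7.\tag{7}$$

*Proof.* Choose a nonsingular $m\times m$ submatrix $M=[A\mid B]$, with $a$ columns from the first set. Then $A$ and $B$ are reduced incidence matrices of connected multigraphs $G_1,G_2$. Each has $m$ edges, and they have $a+1$ and $m-a+1$ vertices respectively. Let $\tau$ count spanning trees. By the matrix-tree theorem,
$$(\det M)^2=\tau(G_1)\,\tau(G_2)\prod_j\sin^2\theta_j,\tag{8}$$
where the $\theta_j$ are the principal angles between the column spaces of $A$ and $B$. Since $d\mid\det M$ and both tree counts are at most $\binom ma$, the first bound follows.

A connected multigraph with $m$ edges and no $K_4$ minor has $\tau\le F_{m+1}$. To see this, recall that a simple graph of minimum degree at least 3 has a $K_4$ minor. So, for $m\geq1$, our graph has a loop, a pendant edge, two parallel edges, or a vertex of degree 2. In the first two cases, induction gives $\tau\le F_m$. In the last two, deletion–contraction gives $\tau\le F_m+F_{m-1}$.

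Consequently, for $m\le7$ the only connected graphs with $\tau>F_{m+1}$ are:

- $K_4$, with $m=6$ and $\tau=16$;
- $K_4$ with one edge doubled or subdivided, with $m=7$ and $\tau=24$.

Since $F_7=13$ and $F_8=21$, only two possibilities remain to be excluded.

*Case $m=6$, $d=16$.* Both graphs are $K_4$, and (8) forces $A^TB=0$. The inverse of the reduced Laplacian of $K_4$ is $(I+J)/4$, where $J$ is the all-ones matrix. Hence $4M^{-1}=4(M^TM)^{-1}M^T$ is integral. Every stress then has order dividing 4, a contradiction.

*Case $m=7$, $d=23$.* Here $|\det M|=23$. Since $24\cdot21<23^2$, both graphs have 24 spanning trees. They have nine vertices in total, so one is the doubled $K_4$ and the other is the subdivided $K_4$. Their maximum degrees are 4 and 3.

As $|\det M|\ne24$, some column of $A$ has a nonzero integer scalar product with some column of $B$. The squared lengths of these columns are vertex degrees. Thus $\cos^2\theta_j\ge1/12$ for some $j$, and (8) gives
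$$529\le576\cdot\tfrac{11}{12}=528,$$
a contradiction. ∎

**Lemma 6.** Let a system $S$ have a stress whose order is divisible by a prime power $d$. Then (7) holds for each of the following choices of $m$:

1. the number of diagonal forms;
2. the number of axial forms, provided $S$ carries $d$;
3. the number of forms of any one of the types $x,y,\sigma$, provided $S$ has only these types.

*Proof.* For (1), eliminate the axial forms. The diagonal forms become paired.

For (2), substitute
$$x_j=X_j-Y_j,\qquad y_j=X_j+Y_j.\tag{9}$$
This preserves independence and the stress relation. Each diagonal form becomes $2(X_a-X_b)$ or $2(Y_a-Y_b)$. Identify the two variables in each. The axial forms become paired, and the axial part of the stress is a stress on them.

For (3), unimodular changes of coordinates permute $x,y,\sigma$ up to sign, so (1) applies to each type. ∎

**Corollary 7.** If a prime power $d$ divides the index of a face of depth at most $i$, then (7) holds with $m=\lfloor(i-1)/2\rfloor$. The same is true if $d\mid P_i(q)$.

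*Proof.* By (6), the folded system has at most $m$ axial forms or at most $m$ diagonal forms. Apply Lemmas 4 and 6, and then (4). ∎

This proves the general bound in Theorem A and all upper bounds in its queen row.

## 4. Many boundary equations force a small index

The inequality in the next lemma is an instance of Schinzel's determinant bound [S]. We also need its equality case.

**Lemma 8.** Let a system carry $d>1$. Suppose its axial forms consist of a tree of type-$x$ forms on $f\ge1$ pieces, together with $e$ other forms. Then $d\le2^e$. Equality requires $f\ge e+1$.

*Proof.* Let the tree have pieces $j_1,\dots,j_f$. Adjoin the form $x_{j_1}$ with weight zero. Independence is preserved, because all move forms vanish on translations. A unimodular change of basis replaces the tree and this form by $x_{j_1},\dots,x_{j_f}$.

Substitute (9), and identify variables using the diagonal forms as in Lemma 6. Then eliminate the $f$ differences $X_{j_s}-Y_{j_s}$. There remain $e$ independent forms with a stress of order divisible by $d$. Each has the shape
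$$r=A+B-C-D,$$
where $A,C$ are the classes of two $X$-variables and $B,D$ are the classes of two $Y$-variables. Call a class *mixed* if it contains variables of both kinds. There are at most $f$ mixed classes.

Let $\Lambda$ be the lattice generated by these forms, and let $\bar\Lambda$ be the lattice of all integral forms in its rational span. The index $\Delta=[\bar\Lambda:\Lambda]$ is the greatest common divisor of the maximal minors, so $d\mid\Delta$. Write each row as $(A-C)+(B-D)$. Every maximal minor becomes a sum of $2^e$ minors of incidence matrices, each equal to $0$ or $\pm1$. Hence $d\le\Delta\le2^e$.

Now suppose $\Delta=2^e$ with $e\ge1$. We claim that some row has only even coefficients.

Let $\pi$ be the projection onto $e$ columns with nonzero minor. That minor is $\pm2^e$, so $\pi:\bar\Lambda\to\mathbb Z^e$ is an isomorphism. Write $\pi r_j=g_j+g'_j$ according to the splitting above. The $2^e$ determinants obtained by choosing $g_j$ or $g'_j$ in each row all equal $1$, or all equal $-1$.

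In the basis $g_1,\dots,g_e$, let the vectors $g'_j$ be the rows of $I+N$. Every principal minor of $I+N$ is 1. By inclusion–exclusion, every nonempty principal minor of $N$ is 0. The digraph of nonzero entries of $N$ therefore has no cycle, since a shortest cycle would give a nonzero principal minor. So $N$ has a zero row, say row $j$. Then $\pi r_j=2g_j$, whence $r_j\in2\bar\Lambda$. This proves the claim.

For this row we must have $A=B\ne C=D$, so $A$ and $C$ are distinct mixed classes. Identify them and discard the row. The remaining $e-1$ forms are independent and have $\Delta=2^{e-1}$. We can thus merge two distinct mixed classes $e$ times in succession. Hence $f\ge e+1$. ∎

## 5. The queen

Consider the following pairs $(\kappa,d)$.

| $\kappa$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|
| $d$ | 2 | 3 | 4, 5 | 7, 8 | 9, 11, 13 | 16, 17, 19 | 37 |

For $\kappa\le8$ these are all the prime powers with $F_{\kappa-1}<d\le F_\kappa$. Every pair satisfies $d>F_{\kappa-1}$. Every pair also satisfies $d>2^{\kappa-4}$, except for equality at $(8,16)$.

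**Proposition 9.** For each pair in the table and every $q\ge\kappa$, no face of depth $2\kappa-1$ and codimension $f\ge4$ has index divisible by $d$.

*Proof.* The folded system of such a face carries $d$. Since $d>F_{\kappa-1}$ and $\kappa-2\le7$, Lemma 6 shows that it has at least $\kappa-1$ diagonal forms and at least $\kappa-1$ axial forms.

By (6), both counts equal $\kappa-1$, and only one kind of coordinate is fixed. After a reflection, that coordinate is $x$. Lemma 8 now applies with $e=\kappa-f\le\kappa-4$. It forces $d=16$ and $e=f=4$, which contradicts its equality condition. ∎

By Proposition 2 and Lemma 3, it remains to find, for each pair, a rigid configuration of $\kappa$ pieces whose bounding box has unequal sides, the longer being $d$.

**Configurations for $\kappa\le8$.** We vary the Fibonacci constructions of [IV]. Start with $(0,0),(1,1)$. Suppose a rigid configuration has bounding box $[0,W]\times[0,H]$ and a piece at a corner, say $(W,H)$. Add a piece at $(W+H,0)$. It shares a diagonal with the corner piece and a row with some old piece. The new configuration is therefore rigid, and it again has a piece at a corner.

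By symmetry, one extra piece lets us replace either side length by the sum of the two. This gives the following side lengths.

| $\kappa$ | side lengths |
|---|---|
| 3 | (2,1) |
| 4 | (3,1), (3,2) |
| 5 | (4,1), (5,2), (5,3) |
| 6 | (7,2), (7,5), (8,3), (8,5) |
| 7 | (9,7), (11,8), (12,5), (13,8) |
| 8 | (16,9), (17,12), (19,11) |

All required values of $d$ occur. Together with Corollary 7, this proves the queen row of Theorem A.

**Proof of Theorem B.** Take $z_1,\dots,z_9$ to be
$$(13,0),\ (0,13),\ (19,32),\ (37,14),\ (23,0),\ (13,10),\ (16,13),\ (19,10),\ (23,14).$$
The bounding box is $37\times32$, so the coordinate differences have greatest common divisor 1. Consecutive pieces share a diagonal. In addition,
$$y_6=y_8,\quad x_5=x_9,\quad y_4=y_9,\quad x_3=x_8,\quad y_2=y_7,\quad y_1=y_5,\quad x_1=x_6.$$

In any solution of these fifteen equations, the steps $z_{j+1}-z_j$ are multiples $c_1,\dots,c_8$ of
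$$(-1,1),\ (1,1),\ (1,-1),\ (-1,-1),\ (-1,1),\ (1,1),\ (1,-1),\ (1,1).$$
Put $c_7=s$ and $c_8=t$. The first six axial equations give, in order,
$$c_6=s,\quad c_5=2s+t,\quad c_4=2s+2t,\quad c_3=2s+3t,\quad c_2=s+4t,\quad c_1=3s+t.$$
The last equation is $-c_1+c_2+c_3-c_4-c_5=0$, that is, $3t=4s$. So the configuration is rigid.

For every $q\ge9$, Lemma 3 gives a ridge of depth 17 and index 37. Propositions 9 and 2 then give $\operatorname{Re}\gamma_{17}[\zeta]>0$ for every primitive 37th root of unity $\zeta$. ∎

*Remarks.* The eight steps are diagonals of eight squares that tile a $37\times32$ rectangle. The example comes from the correspondence between squared rectangles and electrical networks [BSST]. It was suggested by the knot $8_{17}$, which has determinant 37 and a minimal diagram that is straight in the sense of [O].

As a check on (5), take $q=4$. The $3\times1$ and $3\times2$ configurations have four and eight images under the symmetries of the square. They contribute $\frac19\left(4\cdot\frac23+8\cdot\frac13\right)=\frac{16}{27}$ to $\operatorname{Re}\gamma_7[e^{2\pi i/3}]$. This is the value in Kotěšovec's empirical four-queen formula, reproduced in [V].

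## 6. The semiqueen and the trident

An *$\ell$-line* of a system is a component, with at least two pieces, of the forest formed by its type-$\ell$ forms. A folded semiqueen system has only the types $x,y,\sigma$. A folded trident system has at most one $x$-line.

**Lemma 10.**

1. A system of types $x,y,\sigma$ needs at least 10 forms to have a stress of order 3, and at least 14 to have one of order 5.
2. A system with at most one $x$-line needs at least 10 forms to have a stress of order 5.

*Proof.* Let $p$ be the prime in question. Take a smallest counterexample $S$, involving $\kappa$ pieces.

Over $\mathbb Q$ or $\mathbb F_p$, a dependency among its forms amounts to numbers $\omega_{j,\ell}$, one for each incidence of a piece $j$ with an $\ell$-line. These numbers sum to zero on each line, and they satisfy $\sum_\ell\omega_{j,\ell}\,\ell=0$ at each piece. There is a nonzero solution over $\mathbb F_p$, but none over $\mathbb Q$.

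No entry of that solution vanishes. Otherwise we could remove the piece from the line concerned and obtain a smaller counterexample. Any two of $x,y,\sigma,\rho$ are independent modulo $p$, so every piece lies on at least three lines. Put $E=\sum_{\text{lines}}(\text{size}-2)$. There are $2|S|-E$ incidences, and hence
$$3\kappa+E\le2|S|,\qquad|S|\le2\kappa-2.\tag{10}$$

(1) Here the first inequality is an equality. There is one unknown $\theta_j=\omega_{j,x}=\omega_{j,y}=-\omega_{j,\sigma}$ for each piece. By Lemma 6(3) and (10), the possible triples $(|S|,\kappa,E)$ are
$$(9,6,0)\ \text{ for }p=3;\qquad(12,8,0),\ (12,7,3),\ (13,8,2)\ \text{ for }p=5.$$

A two-piece line gives an equation $\theta_a=-\theta_b$. Since there is a nowhere-zero solution modulo an odd prime, the graph of these pairs is bipartite. Over either field, the pair equations therefore leave one parameter for each component.

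The longer lines add at most one equation, with at most four terms:

- If $E=0$, there are no longer lines.
- If $\kappa=7$, each type has one triple and two pairs. Each triple equation is then equivalent to $\sum_j\theta_j=0$.
- If $\kappa=8$ and $E=2$, two types are perfect matchings, so $\sum_j\theta_j=0$ already holds. The third type has either one quadruple, or two triples whose equations are equivalent.

There is no nonzero rational solution. So there must be exactly one parameter $\theta$ and one further equation $c\theta=0$, with $1\le|c|\le4$ and $p\mid c$. This is impossible for $p=5$. It is also impossible for $p=3$, where $E=0$.

(2) The system carries 5. By Lemma 6 it has at least four axial and four diagonal forms. By Lemma 8 it has at least three forms of type $y$. Then (10) leaves two cases:

- $|S|=9$, $\kappa=6$, and the $y$-lines are three pairs;
- $|S|=8$, $\kappa=5$, and the $y$-lines are a triple and a pair.

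In both cases every piece lies on exactly three lines, all lines of the other types are pairs, and there is an $x$-line $\{a,b\}$. The equation of the triple, if there is one, is redundant: it follows from the other line equations by summing the relations at all pieces.

Put $\theta_j=\omega_{j,y}$. At $a$ and $b$ the other two entries are $\pm\theta_j$. At every other piece they are both $-\theta_j/2$. So each remaining equation has the form $\theta_j=\pm\theta_l$, or the form $\theta_j=\pm2\theta_l$ with $l\in\{a,b\}$. One of the equations is $\theta_a=\pm\theta_b$.

Scale the solution modulo 5 so that $\theta_a=1$, and represent each $\theta_j$ by an element of $\{\pm1,\pm2\}$. All these equations then hold over $\mathbb Z$. This gives a rational dependency, a contradiction. ∎

**The trident row.** Corollary 7, Lemma 10(2) and (6) give the upper bounds. For $\kappa=3,4,5$, the first $\kappa$ points of
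$$(0,0),\ (1,1),\ (2,0),\ (3,1),\ (4,0)$$
form a rigid trident configuration with box $(\kappa-1)\times1$. Trident flats are queen flats, so Proposition 9 applies. By Lemma 3 and Proposition 2, the numbers $2,3,4$ divide the periods of $\gamma_5,\gamma_7,\gamma_9$ respectively.

**The semiqueen row.** By Lemmas 6(3) and 10(1), a system of types $x,y,\sigma$ needs at least $6,10,12$ forms to carry $2,3,4$ respectively. It needs at least 14 forms to carry any larger prime power. With (4) and (6), this gives the upper bounds.

For the lower bounds, take $(d,i)=(2,7),(3,11),(4,13)$. Suppose a face of depth $i$ and codimension $f\ge4$ has index divisible by $d$. The thresholds just given exclude $|S|=i-2$. By symmetry, we may therefore assume that only $x$-coordinates are fixed.

For these three values of $d$, Lemma 6(3) gives at least $d$ forms of each of the types $y$ and $\sigma$. So the number $e$ of type-$x$ move equations satisfies $e\le i-4-2d$. This is negative for $d=2$, and it gives $e\le1$ for $d=3,4$.

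Now return to the unfolded equations and their stress from the proof of Lemma 4, in the variables $y_j,\sigma_j$. Eliminate the forms of types $y,\sigma$ and the boundary forms $x_j=\sigma_j-y_j$. Each of the $e$ remaining forms is a sum of two differences. As in Lemma 8, this gives $d\le2^e\le2$, a contradiction.

Thus Proposition 2 applies. The sets
$$\{0,1\}^2,\qquad\{0,1,2\}\times\{0,1\},\qquad\{(x,y)\in\mathbb Z_{\ge0}^2:x+y\le2\}\cup\{(2,2)\}$$
are rigid semiqueen configurations of $4,6,7$ pieces. Indeed, starting from $(0,0),(1,0)$, each further piece can be added at the crossing of two move lines through earlier pieces. The unimodular map $(x,y)\mapsto(x+y,-y)$ preserves the semiqueen's moves and gives them boxes $2\times1$, $3\times1$ and $4\times2$. Lemma 3 completes this row.

The bishop row follows from Corollary 7, Theorem C and [VI].

Our upper bounds for the queen, semiqueen and trident apply to the index of every face of the given depth. Taking $i=2q$, they bound the least common multiple of all vertex denominators. This proves the cases of "period equals denominator" stated in Section 1.

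## 7. Proof of Theorem C

By Corollary 7, the only nontrivial root of unity in $\gamma_5$ or $\gamma_6$ is $-1$. Its coefficients are real. By (2), only flats with $\operatorname{codim}U\equiv i\pmod2$ contribute to $\gamma_i[-1]$.

Flats of codimension at most 1 have polynomial $\alpha_U$. By [III, Lemma 3.3], the flats of codimension 2 contribute $-(q)_3/8$ to $q!\gamma_6[-1]$ if $k=2$, and zero otherwise. Here $(q)_j$ is the falling factorial. All remaining contributions are given by Lemma 1. They come from ridges of index 2 in flats $U$ of codimension 3 or 4.

**The ridges.** Take such a ridge, with boundary equations $x_a=0,\ x_b=1$. The case of $y$ is symmetric. The folded system has at most five forms. By Lemma 6, at least two are axial, so at most three are diagonal and no stress has order divisible by 4. Lemma 4 therefore gives a subset of the forms that contains $x_b-x_a$ and sums to zero modulo 2.

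View the type-$x$, type-$y$ and diagonal forms of this subset as three graphs. Since $\sigma\equiv\rho\equiv x+y\pmod2$, they have the same set of odd-degree vertices. This set is nonempty, because the $x$-graph is a nonempty forest. One of the three graphs has just one edge, so the set is a pair $\{A,B\}$.

The $x$- and $y$-graphs are then paths from $A$ to $B$. By independence, an $A$–$B$ path in the diagonal graph must use both diagonal types. Hence $k=2$, and the piece has the horizontal move. Since there are at most five forms, one of the following holds.

- *Triangle.* The flat $U$ lies in a flat $T$ defined by $y_A=y_B$ and a two-step diagonal path $A,C,B$ that uses both types.
- *Zigzag.* The flat $U$ is defined by $y_A=y_B$ and a three-step diagonal path of alternating types.

In both cases the ridge puts $A$ and $B$ on opposite sides of the board. Label them so that $A=(0,\eta)$ and $B=(1,\eta)$.

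**Codimension 3.** Here $U=T$ and $C=(\frac12,\eta\pm\frac12)$. Counting all $h$ axial directions, there are $2h(q)_3$ ridges. Each has volume $\frac12$ and $|\mu|=1$. Lemma 1 gives $q!\gamma_5[-1]=h(q)_3/8$.

**Codimension 4.** We compute $\sum|\mu|\operatorname{vol}$ as a multiple of the same sum in codimension 3. A further equation among $A,B,C$ would collapse the triangle to a point, so there are three kinds of term.

1. A new piece lies on a move line through a piece of the triangle. Then $|\mu|$ is the number of triangle pieces on that line. So we sum the mean lattice lengths of all move lines through $A$, $B$ and $C$. The axial lines give $3h$. The two diagonals give $1$ at $A$, $1$ at $B$ and $\frac32$ at $C$. The total is $(q-3)(3h+\frac72)$.
2. Two new pieces attack each other. Here $|\mu|=1$, and the volume factor is 1 for an axial move and $\frac23$ for a diagonal move. The total is $\binom{q-3}2(h+\frac43)$.
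3. In a zigzag, the middle pieces are at $(s,\eta\pm s)$ and $(s+\frac12,\eta\pm(s-\frac12))$, with $0\le s\le\frac12$. There are $2h(q)_4$ such ridges, each with volume $\frac14$ and $|\mu|=1$. The total is $(q-3)/2$.

These three totals sum to $(3h+4)(q-3)(q+2)/6$. The Möbius function now has the opposite sign to that in codimension 3. Adding the contribution of codimension 2 gives
$$q!\,\gamma_6[-1]=-\frac{(q)_3}{8}\left(1+\frac{h(3h+4)(q-3)(q+2)}6\right).\qquad∎$$

For four queens this gives $\gamma_6[-1]=-21/8$, again in agreement with Kotěšovec's empirical formula.
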